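\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A Short Proof of the Wehrl-type Entropy Inequality\\
for Symmetric $SU(N)$ Coherent States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Lieb and Solovej showed that, in the symmetric representations of
  $SU(N)$, coherent states minimize the integral of every concave
  function of the Husimi function. They obtained this as the
  semiclassical limit of a majorization theorem for cloning channels.
  We give a direct proof, by induction on the number of particles, that
  uses no channel, no semiclassical limit and no isoperimetric
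  inequality. It also shows that coherent states are the only
  minimizers unless the function is affine on $(0,1)$. The same step of
  removing one particle gives a short proof of the majorization theorem
  itself, including its cases of equality.
\end{abstract}

\section{Introduction}

Wehrl \cite{W} defined the classical entropy of a quantum state as the
entropy of its Husimi function, and predicted that coherent states make
it smallest. Lieb \cite{L} proved this for the Heisenberg group and
posed the same problem for $SU(2)$. Lieb and Solovej solved it for
$SU(2)$ in \cite{LS1} and for the symmetric representations of $SU(N)$
in \cite{LS2}, with any concave function in place of $-x\ln x$.

The argument in \cite{LS2} has two stages. The first is a majorization
theorem for the channels that clone $M$ particles into $M+k$. It goes
through a second family of channels and a normal ordering expansion due
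to Chiribella \cite{Ch}. The second stage is the limit $k\to\infty$,
which requires the Berezin--Lieb inequality and the asymptotics of the
eigenvalues and their multiplicities.

For $N=2$ there is another proof \cite{F,KNOT}, based on the level set
method of Nicola and Tilli \cite{NT} and Kulikov \cite{K}. It relies on
the isoperimetric property of balls, which is not available for all
volumes in higher dimensional projective spaces (see \cite{GO}).
Accordingly, the later work on general $N$ takes the inequality of
\cite{LS2} as an input. Nicola, Riccardi and Tilli \cite{NRT1,NRT2}
proved uniqueness and stability of the minimizers when the concave
function is not affine on any interval $(1-\varepsilon,1)$.
Garc\'\i a-Ferrero and Ortega-Cerd\`a \cite{GO} did so for any
non-affine function when $M$ is large enough. As reported in \cite{Re},
Zhang has recently treated the entropy and the powers $x^p$, $p>1$, for
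all compact connected semisimple groups.

Here we prove the inequality for all $N$, $M$ and all concave functions
in two steps. An exact identity (Lemma~\ref{lm:identity}) relates the
Husimi function of a pure state to that of the state with one particle
removed. Examining the maximum of a function of one real variable then
carries the inequality from $M-1$ to $M$ particles
(Lemma~\ref{lm:cut}). The induction is strict, so it also gives
uniqueness of the minimizers without the restrictions in
\cite{NRT1,GO}.

The identity has close relatives. It is a form of the Green formula
used in the level set method, and for powers it is the analog of
identities of Carlen \cite{Ca} and Bodmann \cite{Bo}. Treating a power
of a polynomial as a vector in a larger representation is familiar from
the study of integer moments \cite{Sch}. What appears to be new is to
read the gradient term as the Husimi function of a reduced density
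matrix, and to estimate it by induction instead of isoperimetry.

The theorem on cloning channels is thus no longer needed for the Wehrl
inequality. It is, however, a main result of \cite{LS2} in its own
right, and we prove it in full in Section~\ref{sec:channels}, which is
independent of Section~\ref{sec:proof}. There we keep two ideas of Lieb
and Solovej: passing from $CC^*$ to $C^*C$ lowers the particle number,
and the operators produced by a coherent state have their eigenvalues
in a common order. The normal ordering expansion is replaced by one
commutator, which for coherent states is Pascal's rule. The separate
induction that \cite{LS2} uses for the cases of equality is replaced by
an inspection of the largest eigenvalue.

\section{Coherent States and the Generalized Wehrl Inequality}

Fix $N\geq2$ and let $e_1,\dots,e_N$ be the standard basis of $\C^N$.
Let $\cH_M$ be the space of symmetric tensors in $\bigotimes^M\C^N$,
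with $\cH_0=\C$. We write $P_M$ for the orthogonal projection onto it
and $d_M=\binom{M+N-1}{N-1}$ for its dimension. Operators on $\cH_M$
are extended by zero to the full tensor product, and inner products are
linear in the second argument.

A density matrix is a positive semi-definite operator of trace one. It
is {\bf pure} if it has rank one, and {\bf coherent} if it projects
onto $\otimes^Mu$ for a unit vector $u\in\C^N$. The coherent states
form one $SU(N)$ orbit, so it is enough to compare with
$$
\omega_M=|\otimes^Me_1\rangle\langle\otimes^Me_1|.
$$

For an operator $\rho$ on $\cH_M$, $M\geq1$, let $\rho'$ be its partial
trace over one factor. This is an operator on $\cH_{M-1}$ with the same
trace, and $\omega_M'=\omega_{M-1}$. The cases of equality will rest on
the following observation.
\begin{itemize}
\item[$(*)$] If $\psi\in\cH_M$ is fixed by the projection
  $|u\rangle\langle u|$ acting on one factor, then by symmetry the same
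  is true for every factor, so $\psi$ is a multiple of $\otimes^Mu$. In
  particular, if $M\geq2$, $\rho$ is pure and $\rho'$ is coherent, then
  $\rho$ is coherent.
\end{itemize}

The {\bf Husimi function} of $\rho$ is
$$
h_\rho(z)=\langle\otimes^Mz|\rho|\otimes^Mz\rangle,
\qquad z\in\C^N,\ |z|=1 .
$$
For a density matrix it takes values in $[0,1]$, and
$h_{\omega_M}(z)=|z_1|^{2M}$. Integrals in which no measure is shown
refer to the invariant probability measure on the unit sphere of
$\C^N$, and $|E|$ is the measure of a set $E$. By Schur's lemma, or by
the orthogonality relations for monomials \cite[Section 1.4]{Ru},
\begin{equation}\label{eq:schur}
d_M\int|\otimes^Mz\rangle\langle\otimes^Mz|=P_M,
\qquad\text{and hence}\qquad \int h_\rho=\frac{\Tr\rho}{d_M}.
\end{equation}

If $R$ is Haar distributed on $SU(N)$ and $u$ is a unit vector, then
$Ru$ is uniformly distributed on the sphere. The inequality below is
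therefore exactly \cite[Theorem 2.1]{LS2}.

\begin{thm}[{\bf Generalized Wehrl Inequality}]\label{thm:wehrl}
  Let $M\geq1$, let $\rho$ be a density matrix on $\cH_M$, and let
  $f:[0,1]\to\R$ be concave. Then
  $$
  \int f(h_\rho)\geq\int f(h_{\omega_M}).
  $$
  Equality holds if and only if $\rho$ is coherent or $f$ is affine on
  $(0,1)$.
\end{thm}

\section{The Induction on the Number of Particles}\label{sec:proof}

\begin{lm}[{\bf Removing One Particle}]\label{lm:identity}
  Let $\rho$ be a pure state on $\cH_M$, $M\geq1$. Let $0<t<1$ and
  $E=\{h_\rho\geq t\}$. Then
  \begin{equation}\label{eq:identity}
  (M+N-1)\int_E(h_\rho-t)=M\int_E(h_{\rho'}-t).
  \end{equation}
\end{lm}

\begin{proof}
  A homogeneous holomorphic polynomial of degree $m\geq1$ can be
  written as $g(z)=\langle\chi|\otimes^mz\rangle$ with $\chi\in\cH_m$,
  and then
  $\partial_ig(z)=m\langle\chi|e_i\otimes(\otimes^{m-1}z)\rangle$. With
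  $\sigma=|\chi\rangle\langle\chi|$ we thus have, on the sphere,
  $$
  |g|^2=h_\sigma,\qquad \sum_i|\partial_ig|^2=m^2h_{\sigma'}.
  $$
  Since $\Tr\sigma'=\Tr\sigma$ and $d_m/d_{m-1}=(m+N-1)/m$, formula
  \eqref{eq:schur} gives
  \begin{equation}\label{eq:gradient}
  \int\sum_i|\partial_ig|^2=m(m+N-1)\int|g|^2 .
  \end{equation}

  Write $\rho=|\psi\rangle\langle\psi|$ and take
  $g(z)=\langle\psi|\otimes^Mz\rangle^n$ with $n\geq1$. Then $m=Mn$,
  $|g|^2=h_\rho^n$ and, by the chain rule,
  $\sum_i|\partial_ig|^2=n^2M^2h_\rho^{n-1}h_{\rho'}$. Dividing
  \eqref{eq:gradient} by $Mn^2$ shows that
  $$
  M\int\theta(h_\rho)\,(h_{\rho'}-h_\rho)=(N-1)\int\Theta(h_\rho),
  \qquad \Theta(x)=\int_0^x\theta(s)\,{\rm d}s,
  $$
  holds for $\theta(x)=x^{n-1}$. By linearity and the Weierstrass
  theorem it holds for all continuous $\theta$ on $[0,1]$, and by
  dominated convergence for the indicator function of $[t,1]$. In that
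  case it reads $M\int_E(h_{\rho'}-h_\rho)=(N-1)\int_E(h_\rho-t)$.
  Adding $M\int_E(h_\rho-t)$ to both sides gives \eqref{eq:identity}.
\end{proof}

We next prove the theorem for $f(x)=-(x-t)_+$, where $x_+=\max(x,0)$.
For a density matrix $\rho$ on $\cH_M$ put
$$
D_\rho(t)=\int(h_\rho-t)_+-\int(h_{\omega_M}-t)_+,\qquad 0\leq t\leq1 .
$$
This function is continuous. It vanishes at $t=1$, and also at $t=0$ by
\eqref{eq:schur}. It vanishes identically if $\rho$ is coherent.

\begin{lm}\label{lm:cut}
  If $M\geq1$ and $\rho$ is not coherent, then $D_\rho(t)<0$ for all
  $0<t<1$.
\end{lm}

\begin{proof}
  For each $M$ it suffices to treat pure states. Indeed, let
  $\rho=\sum_j\lambda_j\rho_j$ be a decomposition into at least two
  orthogonal pure states, with all $\lambda_j>0$. Convexity of $x_+$
  and the pure case give
  $D_\rho(t)\leq\sum_j\lambda_jD_{\rho_j}(t)\leq0$. The second
  inequality is strict unless $\rho_1$ projects onto some $\otimes^Mu$.
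  If it does, then $h_{\rho_1}>t>h_{\rho_2}$ near $u$, and the first
  inequality is strict.

  We now use induction on $M$. For $M=1$ every pure state is coherent.
  Let $M\geq2$, let $\rho$ be pure and not coherent, and suppose the
  claim fails. Then $D_\rho$ attains its maximum at some $t\in(0,1)$,
  and $D_\rho(t)\geq0$. Put
  $$
  E=\{h_\rho\geq t\},\qquad E_0=\{h_{\omega_M}\geq t\},\qquad
  \tau=t^{(M-1)/M}\in(t,1).
  $$
  By dominated convergence the left derivative of $D_\rho$ at $t$ is
  $|E_0|-|E|$. Since $t$ is a maximum point, $|E|\leq|E_0|$.

  By Lemma~\ref{lm:identity},
  $$
  \frac{M+N-1}{M}\int(h_\rho-t)_+=\int_E(h_{\rho'}-t)
  \leq\int(h_{\rho'}-\tau)_++(\tau-t)|E| .
  $$
  With $\omega_M$ and $E_0$ in place of $\rho$ and $E$ this is an
  equality, because $E_0=\{h_{\omega_{M-1}}\geq\tau\}$. Subtracting, we
  obtain
  $$
  \frac{M+N-1}{M}\,D_\rho(t)
  \leq D_{\rho'}(\tau)+(\tau-t)\bigl(|E|-|E_0|\bigr)
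  \leq D_{\rho'}(\tau).
  $$
  By $(*)$ the state $\rho'$ is not coherent, so $D_{\rho'}(\tau)<0$ by
  the induction hypothesis. This contradicts $D_\rho(t)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wehrl}]
  Let $\mu$ be the positive measure $-f''$ on $(0,1)$. There are
  constants $\alpha,\beta$ such that
  \begin{equation}\label{eq:green}
  f(x)=\alpha+\beta x+\int_{(0,1)}\bigl[x(1-t)-(x-t)_+\bigr]\,{\rm d}\mu(t),
  \qquad 0<x<1,
  \end{equation}
  and the integrand is non-negative. This standard formula is recalled
  in the appendix. We have $0<h_\rho<1$ almost everywhere, since
  $h_\rho$ is real analytic with mean $1/d_M\in(0,1)$. This mean does
  not depend on $\rho$, and $f$ is bounded, so Tonelli's theorem gives
  $$
  \int f(h_\rho)-\int f(h_{\omega_M})
  =-\int_{(0,1)}D_\rho(t)\,{\rm d}\mu(t).
  $$
  The right side is zero if $\rho$ is coherent or $\mu=0$. Otherwise it
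  is strictly positive by Lemma~\ref{lm:cut}.
\end{proof}

\section{The Main Theorem for Cloning Channels}\label{sec:channels}

For $M\geq1$ and $k\geq0$ the universal cloning channel \cite{We} is
$$
\widehat\cT^k(\rho)=\frac{d_M}{d_{M+k}}\,P_{M+k}(\rho\otimes I)P_{M+k},
$$
where $\rho$ acts on $\cH_M$ and $I$ is the identity on the remaining
factors. It preserves the trace by \eqref{eq:schur}. The next two
statements are Theorems 4.1 and 4.2 of \cite{LS2}, the second with the
trace normalized to one.

\begin{thm}[{\bf Generalized Minimal Output Entropy}]\label{thm:main}
  If $\rho$ is a density matrix on $\cH_M$ and $f:[0,1]\to\R$ is
  concave, then, with traces taken on $\cH_{M+k}$,
  $$
  \Tr f\bigl(\widehat\cT^k(\rho)\bigr)\geq
  \Tr f\bigl(\widehat\cT^k(\omega_M)\bigr).
  $$
  If $k\geq1$ and $f$ is strictly concave, equality holds exactly when
  $\rho$ is coherent.
\end{thm}

For $A\geq0$ let $K_r(A)$ be the sum of its $r$ largest eigenvalues,
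the list being continued by zeros if necessary. By Ky Fan's principle
$K_r(A)$ is the maximum of $\Tr QA$ over orthogonal projections $Q$ of
rank at most $r$. Hence $K_r$ is subadditive and convex.

We use Karamata's theorem \cite[Section 3.C]{MOA} in the following
form. Let $A$ and $B$ be density matrices on the same space with
$K_r(A)\leq K_r(B)$ for all $r$. Then $\Tr f(A)\geq\Tr f(B)$ for
concave $f$, and the inequality is strict if $f$ is strictly concave
and the ordered eigenvalues of $A$ and $B$ differ. All coherent states
have unitarily equivalent outputs, so Theorem~\ref{thm:main} follows
from the next result.

\begin{thm}[{\bf Majorization by Coherent States}]\label{thm:maj}
  For every density matrix $\rho$ on $\cH_M$ and every $r\geq1$,
  $$
  K_r\bigl(\widehat\cT^k(\rho)\bigr)\leq
  K_r\bigl(\widehat\cT^k(\omega_M)\bigr).
  $$
  If $k\geq1$ and $\rho$ is not coherent, the inequality is strict for
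  $r=1$.
\end{thm}

\begin{proof}
  Let $a_i$ be the annihilation operator, which acts on $\cH_n$ as
  $\sqrt n\,\langle e_i|\otimes I$. Thus $[a_i,a_j]=0$ and
  $[a_i,a_j^*]=\delta_{ij}$. For $n\geq0$ and $0\leq b\leq M$ define an
  operator on $\cH_n$ by
  $$
  Y^n_b(\rho)=\frac1{M!}\sum\rho_{i_1\dots i_M;\,j_1\dots j_M}\;
  a_{j_1}\cdots a_{j_b}\;a^*_{i_1}\cdots a^*_{i_M}\;
  a_{j_{b+1}}\cdots a_{j_M}.
  $$
  The sum runs over all indices. The coefficients
  $\langle e_{i_1}\otimes\cdots\otimes e_{i_M}|\rho|
  e_{j_1}\otimes\cdots\otimes e_{j_M}\rangle$ are symmetric in the
  $i$'s and in the $j$'s. We allow $M=0$, where $Y_0^n(\rho)$ is the
  identity.

  From the definition of $a_i$ we have
  $Y_0^n(\rho)=\binom nMP_n(\rho\otimes I)P_n$ for $n\geq M$, and
  $Y_0^n(\rho)=0$ for $n<M$. The inequality of the theorem is therefore
  the case $b=0$, $n=M+k$ of
  \begin{equation}\label{eq:claim}
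  K_r\bigl(Y^n_b(\rho)\bigr)\leq K_r\bigl(Y^n_b(\omega_M)\bigr).
  \end{equation}

  For $b\geq1$, commute $a_{j_b}$ past the creation operators. The
  commutator consists of $M$ terms, which by symmetry contribute
  equally, and we get
  \begin{equation}\label{eq:pascal}
  Y^n_b(\rho)=Y^n_{b-1}(\rho)+Y^n_{b-1}(\rho').
  \end{equation}
  In particular, every $Y_b^n(\rho)$ is positive semi-definite. For the
  coherent state, acting on the eigenvectors of $a_1^*a_1$ shows that
  \begin{equation}\label{eq:coherent}
  Y_b^n(\omega_M)=\frac1{M!}\,a_1^b\,(a_1^*)^M\,a_1^{M-b}
  =\binom{a_1^*a_1+b}{M}.
  \end{equation}
  We prove \eqref{eq:claim} by induction on $2n+b$, for all $M\geq b$
  and all $\rho$ at once.

  \medskip\noindent{\it The case $b\geq1$.} By \eqref{eq:pascal},
  subadditivity and the induction hypothesis,
  $$
  K_r\bigl(Y_b^n(\rho)\bigr)\leq
  K_r\bigl(Y_{b-1}^n(\omega_M)\bigr)+K_r\bigl(Y_{b-1}^n(\omega_{M-1})\bigr)
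  =K_r\bigl(Y_b^n(\omega_M)\bigr).
  $$
  For the last equality, note that by \eqref{eq:coherent} both
  operators in the middle are non-decreasing functions of $a_1^*a_1$.
  Their ordered eigenvalues therefore add, and their sum is
  $Y_b^n(\omega_M)$.

  \medskip\noindent{\it The case $b=0$.} If $M=0$ or $M>n$, then
  $Y_0^n(\rho)$ does not depend on $\rho$. This includes the start of
  the induction. Let $1\leq M\leq n$. By convexity we may take
  $\rho=|\psi\rangle\langle\psi|$. Then $Y_0^n(\rho)=CC^*$ and
  $Y_M^{n-M}(\rho)=C^*C$, where
  $$
  C=\frac1{\sqrt{M!}}\sum\psi_{i_1\dots i_M}\,a^*_{i_1}\cdots a^*_{i_M}
  :\ \cH_{n-M}\to\cH_n .
  $$
  These two operators have the same non-zero eigenvalues, and the same
  is true with $\omega_M$ in place of $\rho$. Since $2(n-M)+M<2n$, the
  induction hypothesis gives
  $$
  K_r\bigl(Y_0^n(\rho)\bigr)=K_r\bigl(Y_M^{n-M}(\rho)\bigr)
  \leq K_r\bigl(Y_M^{n-M}(\omega_M)\bigr)=K_r\bigl(Y_0^n(\omega_M)\bigr).
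  $$
  This proves \eqref{eq:claim}.

  \medskip\noindent{\it Strictness.} Let $k\geq1$. The largest
  eigenvalue of $P_{M+k}(\omega_M\otimes I)P_{M+k}$ is $1$. Equality
  for $r=1$ thus gives a unit vector $F\in\cH_{M+k}$ with
  $\langle F|\rho\otimes I|F\rangle=1$. As $\rho$ is a density matrix,
  this forces $\rho=|\psi\rangle\langle\psi|$ and $F=\psi\otimes\chi$
  with unit vectors $\psi,\chi$. Let $S$ exchange the last factor of
  $\psi$ with the first factor of $\chi$, and let $\gamma_\psi$,
  $\gamma_\chi$ be the reduced density matrices on these two factors.
  Since $F$ is symmetric,
  $$
  1=\langle F|S|F\rangle=\Tr(\gamma_\psi\gamma_\chi)\leq\|\gamma_\psi\| .
  $$
  Hence $\gamma_\psi=|u\rangle\langle u|$ for a unit vector $u$, and
  $\rho$ is coherent by $(*)$.
\end{proof}

\appendix
\section{The Integral Formula for Concave Functions}

We recall why \eqref{eq:green} holds. A concave $f:[0,1]\to\R$ is
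bounded and has finite one-sided limits at $0$ and $1$. For
$0<a<x<b<1$, let $\ell_{a,b}$ be the affine function that agrees with
$f$ at $a$ and $b$. Then
$$
f(x)-\ell_{a,b}(x)=\int_{(a,b)}
\frac{(\min(x,t)-a)\,(b-\max(x,t))}{b-a}\,{\rm d}\mu(t),
$$
because both sides vanish at $a$ and $b$ and have distributional second
derivative $-\mu$ on $(a,b)$. As $a\downarrow0$ and $b\uparrow1$, the
function $\ell_{a,b}$ converges to an affine function, while the kernel
increases to $\min(x,t)(1-\max(x,t))=x(1-t)-(x-t)_+$. Monotone
convergence gives \eqref{eq:green}.

\end{document}
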